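\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{\bf $L^p$-asymptotic stability of damped wave equations in higher dimension: a necessary and sufficient geometric condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

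\begin{document}
\maketitle

\begin{abstract}
We determine the exponential growth rate of the linearly damped wave equation in an $L^p$ framework, $1\le p\le\infty$, on any closed Riemannian manifold of dimension $n\ge2$. We work in wave packet spaces on which the equation generates a group. This group is exponentially stable if and only if, for some $T$, the integral of the damping along every geodesic of length $T$ exceeds $|1-2/p|$ times the logarithm of the volume expansion of the geodesic flow. Exponential decay in the usual Besov spaces follows, with the optimal loss of derivatives. On flat tori and round spheres the condition is the geometric control condition. On hyperbolic manifolds it is stronger, and solutions can grow exponentially in the usual spaces although the damping is positive everywhere.
\end{abstract}

\section{Introduction}

We study the decay, in norms based on $L^p$, of the solutions of
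\begin{equation}\label{prob}
\begin{cases}
z_{tt}-\Delta z+a(x)z_t=0 & \text{for }(t,x)\in\R_+\times M,\\
z(0,\cdot)=z_0,\quad z_t(0,\cdot)=z_1 .
\end{cases}
\end{equation}
Here $M$ is a compact Riemannian manifold without boundary, of dimension $n\ge2$. The function $a$ is smooth and non-negative, and it may vanish on a large part of $M$. For $1\le p\le\infty$ we set
\[
\delta_p=\Big|\frac12-\frac1p\Big|,\qquad s_p=(n-1)\delta_p .
\]

The case $p=2$ is classical. The energy decays at a uniform exponential rate if and only if every geodesic meets $\{a>0\}$. This is the geometric control condition \cite{RT,BLR}. Lebeau \cite{Leb} expressed the best rate in terms of the spectrum and of the averages of $a$ along geodesics.

For $p\ne2$, the stabilization theory has been developed in dimension one. After the $L^p$ estimates of Haraux \cite{Har} and the works \cite{AAD,CMP}, Kafnemer, Mebkhout, Jean and Chitour \cite{KMJC} proved that a damping acting on any subinterval stabilizes a string exponentially in $W^{1,p}_0\times L^p$, for all $1<p<\infty$. Time-dependent dampings, other boundary conditions and nonlinear dampings are treated in \cite{CN,DCNR,CKMM}. As explained in \cite{KMJC}, the obstacle for $n\ge2$ is that there is no semigroup on $W^{1,p}\times L^p$: the wave propagator loses $s_p$ derivatives, and this cannot be improved even on bounded time intervals \cite{Per,Miy,SSS}. The $L^2$ theory and Sobolev embeddings do give decay in $L^p$, but they lose $n\delta_p$ derivatives. Harmonic analysis provides substitutes for $L^p$ which the wave propagator preserves, namely the Hardy spaces for Fourier integral operators \cite{Smi,HPR,LRSY} and their Besov versions \cite{RS}. To our knowledge, stabilization has not been studied in these spaces.

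In this paper we solve the stabilization problem in spaces of the latter type, for every $M$ and every $p\in[1,\infty]$. Let $J_T(\gamma)\ge1$ be the largest factor by which the geodesic flow expands volumes, of any dimension, along a geodesic $\gamma$ of length $T$. We prove that \eqref{prob} is exponentially stable if and only if there is $T>0$ such that
\begin{equation}\label{Gp}\tag{$G_p$}
\int_0^Ta(\gamma(t))\,dt>\Big|1-\frac2p\Big|\,\log J_T(\gamma)\qquad\text{for every unit speed geodesic }\gamma .
\end{equation}
We also compute the exact growth rate (Theorem~\ref{main}). For $p=2$, \eqref{Gp} is the geometric control condition. In dimension one we would have $J_T=1$, which explains why the hypothesis of \cite{KMJC} does not depend on $p$. Under \eqref{Gp} we obtain exponential decay in the usual Besov spaces with the optimal loss $s_p$ (Corollary~\ref{classical}). The new term in \eqref{Gp} is not an artifact of our spaces. On a hyperbolic manifold with constant damping, this decay holds if and only if $a>2s_p$, and some solutions grow exponentially if $a<2s_p$ (Proposition~\ref{hyp}).

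The reason for the new term is that the flow spreads one wave packet over about $J_T$ packets. This preserves the $\ell^2$ norm of the coefficients and multiplies their $\ell^1$ norm by $J_T^{1/2}$. To prove it with the exact exponential rate, we confine the solution to a set of pseudo-orbits and estimate the volume of that set.

Several ingredients come from earlier work. The function spaces and the kernel bounds of Section~\ref{s:wp} adapt \cite{SSS,Smi,HPR,RS}; we prove what we need. Our covering lemma is a contact version of the one behind Ruelle's inequality \cite{Rue}. Formulas of a similar shape are known for transfer operators \cite{GL}. The factor $J_T^{-1/2}$ appears in hyperbolic dispersion estimates \cite{Ana,Sch}, and exponential factors in $L^p$ wave estimates are known on hyperbolic space \cite{Ion}.

Section~\ref{s:not} introduces the notation and the spaces, and Section~\ref{s:wp} establishes well-posedness. The main theorem is proved in Section~\ref{s:stab}. Section~\ref{s:hyp} treats hyperbolic manifolds. Three technical lemmas are proved in the appendix.

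\section{Statement and main notations of the problem}\label{s:not}

The following hypothesis is in force throughout.

\medskip\noindent
$\mathbf{(H_1)}$ $M$ is a smooth compact connected Riemannian manifold without boundary, $n=\dim M\ge2$, and $a\in C^\infty(M)$ is non-negative.

\medskip
Functions are complex valued, and $q$ is the exponent conjugate to $p$.

\paragraph{Geometry.} Let $\Sigma=S^*M$, let $\Phi_t$ be the geodesic flow, and let $\cH=\ker(\xi\cdot dx)\subset T\Sigma$ be the contact distribution. We identify $\cH_\zeta$ with the space of Cauchy data $(Y(0),Y'(0))$ of normal Jacobi fields, with its Euclidean and symplectic structures. Then $d\Phi_t$ maps $\cH_\zeta$ symplectically onto $\cH_{\Phi_t\zeta}$. Let $J_t(\zeta)$ be the product of those singular values of this map which are at least $1$. It is the norm of the induced map on the exterior algebra. Set
\[
w_t(\zeta)=\exp\Big(-\frac12\int_0^ta(\Phi_s\zeta)\,ds\Big).
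\]
The function $w_t$ is multiplicative along the flow and $J_t$ is submultiplicative. Hence
\begin{equation}\label{beta}
\beta_p:=\lim_{t\to\infty}\frac1t\log\max_\Sigma\big(w_tJ_t^{\delta_p}\big)=\inf_{t>0}\frac1t\log\max_\Sigma\big(w_tJ_t^{\delta_p}\big).
\end{equation}
Thus $\beta_p\ge\beta_2$, and \eqref{Gp} holds for some $T$ if and only if $\beta_p<0$.

Let $d$ be the Carnot--Carath\'eodory distance on $\Sigma$, that is, the infimum of the lengths of the curves tangent to $\cH$. We denote its balls by $B(\zeta,r)$. By the ball-box theorem \cite{NSW}, for $r\le 1$ and for nearby points in a chart,
\begin{equation}\label{ballbox}
|B(\zeta,r)|\asymp r^{2n},\qquad d\big((x,\omega),(x',\omega')\big)^2\asymp|x-x'|^2+|\omega-\omega'|^2+|\omega\cdot(x-x')| .
\end{equation}
Here $\omega,\omega'\in S^{n-1}$ are the codirections. In particular $d(\zeta,\Phi_s\zeta)\le C|s|^{1/2}$. Each $\Phi_t$ is Lipschitz for $d$ and preserves the Liouville measure $|\cdot|$.

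\paragraph{Half waves.} Let $\Lambda=(1-\Delta)^{1/2}$ and $V(t)=e^{-it\Lambda}$. The role of the Riemann invariants is played by $u_\pm=z_t\mp i\Lambda z$, which satisfy
\begin{equation}\label{system}
\partial_tu_\pm\pm i\Lambda u_\pm=-\frac a2(u_++u_-)+\frac i2\Lambda^{-1}(u_+-u_-).
\end{equation}
Let $\Psi^m$ be the space of classical pseudodifferential operators of order $m$. The principal symbol $\sigma(A)$ of $A\in\Psi^0$ is a function on $\Sigma$, and $\Op:C^\infty(\Sigma)\to\Psi^0$ is a fixed quantization with $\Op(1)=I$. We use two standard facts \cite{Tay,Zwo}.
\begin{itemize}
\item[(F1)] (Egorov's theorem.) If $A\in\Psi^0$, then $V(-t)AV(t)\in\Psi^0$, with principal symbol $\sigma(A)\circ\Phi_t$. It stays bounded in $\Psi^0$ when $A$ and $t$ stay bounded.
\item[(F2)] If $\psi\in C_c^\infty(0,\infty)$, then $\psi(h\Lambda)$ is a semiclassical pseudodifferential operator. Modulo $O(h^\infty)$, its full symbol equals $\psi(|\xi|)$ wherever $\psi$ is locally constant at $|\xi|$.
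\end{itemize}

\paragraph{Function spaces.} Fix finitely many parametrizations $\kappa_i$ of open subsets of $M$, defined near $[0,1]^n$, and real $\chi_i\in C_c^\infty(\kappa_i((0,1)^n))$ with $\sum\chi_i^2=1$. Let $T_if$ be $(\chi_if)\circ\kappa_i$ times the square root of the volume density, viewed as a function on $\mathbb T^n=\R^n/\mathbb Z^n$. Then $\sum T_i^*T_i=I$.

Let $(\eta_k)_{k\ge0}$ be smooth real radial functions with $\sum\eta_k^2=1$ and $\eta_k(\xi)=\eta(2^{-k}\xi)$ for $k\ge1$, where $\supp\eta\subset\{\frac12\le|\xi|\le2\}$. The usual Besov space $B^s_p=B^s_{p,p}(M)$ is defined by the $\ell^p$ norm of $(2^{ks}\|\eta_k(D)T_if\|_{L^p})_{k,i}$. For non-integer $s>0$ it is the Sobolev--Slobodeckij space $W^{s,p}$, or the H\"older space if $p=\infty$.

Let $\Theta$ be a smooth real radial function supported in the unit ball, with $\Theta(0)=1$. Let $d\omega$ be the normalized measure on $S^{n-1}$. Put $\psi_{0,\omega}=\eta_0$ and, for $k\ge1$,
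\[
\psi_{k,\omega}(\xi)=c_k\,\eta_k(\xi)\,\Theta\big(2^{k/2}(\xi/|\xi|-\omega)\big),
\]
where $c_k\asymp2^{k(n-1)/4}$ is chosen so that $\int\psi_{k,\omega}^2\,d\omega=\eta_k^2$. With $h=2^{-k}$, the function $m=\psi_{k,\omega}/c_k$ is a \emph{profile}. By this we mean that it is supported in $\{h|\xi|\asymp1,\ |\xi/|\xi|-\omega|\le h^{1/2}\}$ and that
\[
|(\omega\cdot\partial)^j\partial^\alpha m|\le C_{j\alpha}h^{j+|\alpha|/2}.
\]
If $m$ is a profile, then $h^{(n+1)/2}\check m(hv_1\omega+h^{1/2}v')$, with $v_1\in\R$ and $v'\perp\omega$, stays in a bounded set of Schwartz functions of $(v_1,v')$. In particular $\|\check m\|_{L^1}\le C$ and $\|\check m\|_{L^2}\le Ch^{-(n+1)/4}$.

Let $\cI$ be the set of indices $\nu=(k,i,x,\omega)$ with $x\in[0,1)^n$. It carries the counting measure in $(k,i)$ and the measure $dx\,d\omega$. Write $\cL^p=L^p(\cI)$. Let $\zeta_\nu\in\Sigma$ be the point with coordinates $(x,\omega)$ in the $i$-th chart. For each $k$, the set of $\nu$ of level $k$ with $\zeta_\nu\in G$ has measure at most $C|G|$. The wave packet transform is
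\[
Wf(\nu)=\big(\psi_{k,\omega}(D)T_if\big)(x)=\langle f,\phi_\nu\rangle,\qquad \phi_\nu=T_i^*\sum_{j\in\mathbb Z^n}\check\psi_{k,\omega}(\cdot-x-j).
\]
We have $W^*W=I$ and $\|\phi_\nu\|_{L^2}\le C2^{nk/2}$.

\begin{Definition}
For $s\in\R$ and $1\le p\le\infty$, $\cB^s_p$ is the space of distributions $f$ such that $\|f\|_{\cB^s_p}:=\|2^{ks}Wf\|_{\cL^p}$ is finite. The phase space of \eqref{prob} is
\[
X^s_p=(\cB_p^{s+1}/\C)\times\cB_p^s .
\]
\end{Definition}

The quotient removes the constant solutions. We have $\cB_2^s=H^s$, so $X_2^0$ is the energy space.

\begin{Proposition}\label{embed}
The embeddings $B_p^{s+s_p/2}\subset\cB^s_p\subset B_p^{s-s_p/2}$ are continuous.
\end{Proposition}
\begin{proof}
For $k\ge1$, let $\tilde\eta_k$ be a dyadic cutoff with values in $[0,1]$, equal to $1$ on $\supp\eta_k$. Define
\[
A_kg(x,\omega)=c_k\Theta\big(2^{k/2}(D/|D|-\omega)\big)\tilde\eta_k(D)g(x).
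\]
The norm of $A_k:L^p(\mathbb T^n)\to L^p(\mathbb T^n\times S^{n-1})$ is at most $1$ for $p=2$, and at most $Cc_k$ for $p=1,\infty$. By interpolation and duality, $A_k$ and $A_k^*$ have norm at most $C2^{ks_p/2}$ for every $p$. Finally, $Wf(k,i,\cdot)=A_k\eta_k(D)T_if$ and $\eta_k(D)T_if=A_k^*Wf(k,i,\cdot)$.
\end{proof}

\section{Well-posedness}\label{s:wp}

For an operator $A$ on $M$, the kernel of $WAW^*$ is $\langle A\phi_\nu,\phi_{\nu'}\rangle$. We write $k$ and $k'$ for the levels of $\nu$ and $\nu'$.

\begin{Proposition}\label{kernel}
\begin{itemize}
\item[(i)] Let $A_\nu$ be either $2^{-km}A$ with $A\in\Psi^m$, or $2^{k/2}(A-\sigma(A)(\zeta_\nu))$ with $A\in\Psi^0$. For every $N$, uniformly for bounded $t$ and $A$,
\begin{equation}\label{offdiag}
|\langle V(t)A_\nu\phi_\nu,\phi_{\nu'}\rangle|\le C_N\,2^{-N|k-k'|}\,2^{nk}\big(1+2^kd(\zeta_{\nu'},\Phi_t\zeta_\nu)^2\big)^{-N}.
\end{equation}
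\item[(ii)] There is $k_0$ such that, for all $t\in\R$ and all $N$,
\[
|\langle V(t)\phi_\nu,\phi_{\nu'}\rangle|\le C_N2^{-N\max(k,k')}\qquad\text{if }|k-k'|>k_0 .
\]
\end{itemize}
\end{Proposition}
\begin{proof}
By Lemma~\ref{mol}, $2^{-nk/2}V(t)A_\nu\phi_\nu$ is a molecule at $(2^{-k},\Phi_t\zeta_\nu)$, and $2^{-nk'/2}\phi_{\nu'}$ is one at $(2^{-k'},\zeta_{\nu'})$. The last part of that lemma gives (i), since powers of $2^{|k-k'|}$ are absorbed by increasing $N$.

For (ii), choose $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on a large enough interval. By (F2), $\phi_\nu-\psi(2^{-k}\Lambda)\phi_\nu$ is $O(2^{-Nk})$ in every $H^s$, for every $N$. The operators $\psi(2^{-k}\Lambda)$ commute with $V(t)$, and their ranges are orthogonal when $|k-k'|$ is large. This proves (ii).
\end{proof}

By \eqref{ballbox}, for $N>n$ the right-hand side of \eqref{offdiag} has bounded integral in $\nu'$, and also in $\nu$. Moreover, for any $N'$ and for $N$ large,
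\begin{equation}\label{tail}
\text{its integral over }\{\nu':d(\zeta_{\nu'},\Phi_t\zeta_\nu)\ge R2^{-k/2}\}\text{ is at most }C_{N'}R^{-N'}.
\end{equation}
Schur's test shows that $WW^*$ is bounded on $\cL^p$ with any weight $2^{ks}$, so $\cB^s_p$ is a Banach space. It also shows that $V(t)$ is bounded on $\cB^s_p$, locally uniformly in $t$, and that $\Psi^m$ maps $\cB_p^{s+m}$ into $\cB^s_p$.

Let $S(t)$ be the solution operator of \eqref{prob} on distributions, and put $U(t)=e^{t(-i\Lambda-a/2)}$. We write $\overline Af=\overline{A\bar f}$. We call an operator \emph{regularizing} if it is bounded from $\cB^s_p$ to $\cB_p^{s+1}$ for all $s$ and $p$.

\begin{Theorem}[Well-posedness]\label{wp}
For $1\le p\le\infty$ and $s\in\R$, $(S(t))$ is a locally bounded group on $X_p^s$, which is strongly continuous if $p<\infty$. In the variables $(u_+,u_-)$, the operators
\begin{equation}\label{reduction}
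S(t)-\diag\big(U(t),\overline{U(t)}\big)\qquad\text{and}\qquad U(t)-V(t)\Op(w_t)
\end{equation}
are regularizing.
\end{Theorem}
\begin{proof}
The map $(z,z_t)\mapsto(u_+,u_-)$ is an isomorphism from $\cB_p^{s+1}\times\cB^s_p$ onto $(\cB^s_p)^2$. System \eqref{system} is a perturbation of $\mathcal D=\diag(-i\Lambda,i\Lambda)$ by an operator of order $0$. Hence the Dyson series bounds $S(t)$ locally uniformly on $(\cB^s_p)^2$, and likewise $U(t)$ on $\cB^s_p$. The time integrals are taken in the sense of distributions and estimated by Minkowski's inequality. For $p<\infty$ smooth functions are dense, which gives strong continuity.

Let $P=\frac a{4i}\Lambda^{-1}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Modulo $\Psi^{-1}$, the commutator $[\mathcal D,P]$ equals $-\frac a2\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $v=(I+P)u$ satisfies
\[
v'=(\mathcal D-a/2)v+Ru,\qquad R\in\Psi^{-1}.
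\]
Duhamel's formula shows that the first operator in \eqref{reduction} is regularizing.

Next, $\partial_tw_t=-\frac12(a\circ\Phi_t)w_t$. By (F1),
\[
\Big(\partial_t+i\Lambda+\frac a2\Big)V(t)\Op(w_t)=V(t)R(t),
\]
with $R(t)$ locally bounded in $\Psi^{-1}$. Duhamel's formula applies again.
\end{proof}

\section{Exponential stability}\label{s:stab}

Let $\gamma_2$ be the growth bound of $S(t)$ in the energy space $X_2^0$. Our main result is the following.

\begin{Theorem}[Exponential stability]\label{main}
Assume $\mathbf{(H_1)}$. For every $p\in[1,\infty]$ and every $s\in\R$,
\begin{equation}\label{formula}
\gamma_p:=\lim_{t\to\infty}\frac1t\log\|S(t)\|_{X_p^s\to X_p^s}=\max(\gamma_2,\beta_p).
\end{equation}
The semigroup $(S(t))_{t\ge0}$ is exponentially stable on $X_p^s$ if and only if \eqref{Gp} holds for some $T>0$.
\end{Theorem}

\begin{Corollary}\label{classical}
For every $\gamma>\gamma_p$ and $s\in\R$, the solutions of \eqref{prob} satisfy, for $t\ge0$,
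\begin{equation}\label{besov}
\|(z,z_t)(t)\|_{(B_p^{s+1}/\C)\times B^s_p}\le Ce^{\gamma t}\|(z_0,z_1)\|_{B_p^{s+s_p+1}\times B_p^{s+s_p}} .
\end{equation}
In particular, for every $\sigma>s_p$,
\[
\|\nabla z(t)\|_{L^p}+\|z_t(t)\|_{L^p}\le Ce^{\gamma t}\|(z_0,z_1)\|_{W^{\sigma+1,p}\times W^{\sigma,p}} .
\]
Under \eqref{Gp} one can take $\gamma<0$.
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{main} in $X_p^{s+s_p/2}$ and use Proposition~\ref{embed}. For the second estimate take $s>0$ small, so that $B^s_p\subset L^p$ and $W^{\sigma,p}\subset B_p^{s+s_p}$.
\end{proof}

\begin{Corollary}\label{dichotomy}
Let $\lambda_M=\lim_{t\to\infty}t^{-1}\log\max_\Sigma J_t$.
\begin{itemize}
\item[(i)] If $\lambda_M=0$, as on flat tori and round spheres, then $\gamma_p=\gamma_2$ for all $p\in[1,\infty]$. The geometric control condition is then necessary and sufficient for stability in $X_p^s$.
\item[(ii)] If $\lambda_M>0$ and $p\ne2$, no damping with $\max a\le2\delta_p\lambda_M$ gives exponential stability in $X^s_p$, even if it is positive everywhere.
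\end{itemize}
\end{Corollary}
\begin{proof}
We have $\delta_p\lambda_M-\frac12\max a\le\beta_p\le\beta_2+\delta_p\lambda_M$. Also $\beta_2\le\gamma_2$, by \eqref{formula} for $p=2$.
\end{proof}

\begin{Remark}
Consider the Dirichlet problem in a box of $\R^n$, with a damping whose extension by even reflections is smooth. Odd reflections turn its solutions into solutions on a flat torus. So the geometric control condition gives \eqref{besov} with $\gamma<0$ for the reflected solution, for every $p$. This is the direct analogue of \cite{KMJC}. We do not treat general boundaries.
\end{Remark}

The proof of Theorem~\ref{main} rests on two-sided estimates for $U(t)$ at high frequency. For an operator $A$ bounded on $\cB^0_p$, define the seminorm
\[
|A|_p=\lim_{L\to\infty}\big\|\mathbf 1_{k\ge L}\,WAW^*\,\mathbf 1_{k\ge L}\big\|_{\cL^p\to\cL^p}.
\]
It vanishes on regularizing operators. The operators $W^*\mathbf 1_{k<L}W$ have finite rank, and $W^*W=I$. Therefore, with norms taken on $\cB^0_p$,
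\begin{equation}\label{ess}
c\inf_{K\text{ compact}}\|A-K\|\le|A|_p\le C\|A\| .
\end{equation}
Complex conjugation acts on $Wf$ by conjugation and by the change $\omega\mapsto-\omega$. Since $U(t)^*=\overline{U(t)}$, it follows that
\begin{equation}\label{duality}
|U(t)|_p=|\overline{U(t)}|_p=|U(t)|_q .
\end{equation}
It is thus enough to estimate $|U(t)|_p$ for $1\le p\le2$, where $\delta_p=\frac1p-\frac12$.

\subsection{Upper estimate}

Let $C_0\ge1$ be the constant of Lemma~\ref{cover}, which depends only on $M$. For $\tau>0$ and an integer $m\ge1$, put
\[
Q_m(\zeta)=\prod_{j=0}^{m-1}2C_0J_\tau(\Phi_{j\tau}\zeta).
\]

\begin{Lemma}\label{spread}
For every $\tau>0$ there is $C_\tau$ with the following property. For every $m\ge1$ there is $L$ such that, for all $\nu$ of level $k\ge L$,
\[
\|WV(m\tau)\phi_\nu\|_{\cL^1}\le C_\tau e^{nm}Q_m(\zeta_\nu)^{1/2}.
\]
\end{Lemma}
\begin{proof}
Fix $\tau$ and $m$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in $\nu$. Put $r=e^m2^{-k/2}$ and $G_0=B(\zeta_\nu,r)$. Let $G_{j+1}$ be the $r$-neighborhood of $\Phi_\tau(G_j)$ for the distance $d$. Set
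\[
\cG_j=\{\nu':|k'-k|\le k_0,\ \zeta_{\nu'}\in G_j\},\qquad F_j=WV(j\tau)\phi_\nu,\qquad e_j=\|F_j\|_{L^1(\cI\setminus\cG_j)} .
\]

We first show that $e_m$ is bounded. We have $F_{j+1}=KF_j$ with $K=WV(\tau)W^*$. By \eqref{offdiag}, there is $A=A(\tau)\ge1$ which bounds both $\|F_0\|_{\cL^1}$ and the norm of $K$ on $\cL^1$. Thus $\|F_j\|_{\cL^1}\le A^{j+1}$.

By Proposition~\ref{kernel}(ii), the levels $|k'-k|>k_0$ contribute $o(1)$ to $e_{j+1}$. On the other levels, split $F_j$ into its parts outside and inside $\cG_j$. The first part contributes at most $Ae_j$. The second part reaches the complement of $G_{j+1}$ only through the region where the distance in \eqref{offdiag} is at least $r$. By \eqref{tail}, for every $N$,
\[
e_{j+1}\le Ae_j+C_{N,\tau}e^{-Nm}A^{j+1}+o(1),\qquad e_0\le C_{N,\tau}e^{-Nm}+o(1).
\]
Hence $e_m\le(m+1)A^mC_{N,\tau}e^{-Nm}+o(1)$. Choose $N$, depending only on $\tau$, such that $e^N\ge2A$. Then $e_m\le C_\tau$ for $k$ large.

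We now estimate $F_m$ on $\cG_m$. For $j\le m$, the set $G_j$ lies within distance $C_{m,\tau}r$ of $\Phi_{j\tau}\zeta_\nu$. So for $k$ large we have $J_\tau\le2J_\tau(\Phi_{j\tau}\zeta_\nu)$ at the center of every ball of radius $r$ meeting $G_j$. Applying Lemma~\ref{cover} $m$ times, we cover $G_m$ by at most $Q_m(\zeta_\nu)$ balls of radius $r$. The measure of $\cG_m$ is therefore at most $CQ_m(\zeta_\nu)r^{2n}$. Since $V(m\tau)$ is unitary, $\|F_m\|_{\cL^2}\le C2^{nk/2}$. The Cauchy--Schwarz inequality gives
\[
\|F_m\|_{L^1(\cG_m)}\le CQ_m(\zeta_\nu)^{1/2}r^n2^{nk/2}=Ce^{nm}Q_m(\zeta_\nu)^{1/2}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{upper}
For $1\le p\le\infty$, $\tau>0$ and $m\ge1$,
\[
|U(m\tau)|_p\le C_\tau\Big(2e^nC_0\max_\Sigma w_\tau J_\tau^{\delta_p}\Big)^m .
\]
\end{Proposition}
\begin{proof}
By \eqref{duality} we may assume $p\le2$. We view functions on $\Sigma$ as multiplication operators on $\cL^p$, through $\nu\mapsto\zeta_\nu$. Let $K=WV(m\tau)W^*\mathbf 1_{k\ge L}$, with $L$ as in Lemma~\ref{spread}. Then
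\[
\|K\|_{\cL^2\to\cL^2}\le1,\qquad\|KQ_m^{-1/2}\|_{\cL^1\to\cL^1}\le C_\tau e^{nm},
\]
and we may assume $C_\tau\ge1$. Stein's interpolation theorem, applied to $KQ_m^{-\lambda/2}$ for $0\le\operatorname{Re}\lambda\le1$, gives at $\lambda=2\delta_p$
\[
\|KQ_m^{-\delta_p}\|_{\cL^p\to\cL^p}\le C_\tau e^{nm}.
\]
By Proposition~\ref{kernel}(i), the kernel of
\[
WV(m\tau)\Op(w_{m\tau})W^*-WV(m\tau)W^*w_{m\tau}
\]
satisfies \eqref{offdiag} with an additional factor $2^{-k/2}$. So it does not contribute in the limit $L\to\infty$. Together with \eqref{reduction}, this gives
\[
|U(m\tau)|_p\le C_\tau e^{nm}\max_\Sigma\big(w_{m\tau}Q_m^{\delta_p}\big).
\]
We conclude using $w_{m\tau}=\prod_{j<m}w_\tau\circ\Phi_{j\tau}$ and $\delta_p\le1$.
\end{proof}

\subsection{Lower estimate}

We use the classical WKB theorem, which allows caustics at intermediate times \cite{MF}.

\begin{itemize}
\item[(F3)] Let $\theta$ be real and smooth near $x_0$, with $|d\theta|=1$. Assume that $\kappa(x)=\pi\Phi_t(x,d\theta(x))$ is a local diffeomorphism at $x_0$, where $\pi:\Sigma\to M$ is the projection. Then the image under $\Phi_t$ of the graph of $d\theta$ is locally the graph of $d\theta_t$, for some function $\theta_t$. If the additive constant in $\theta_t$ is suitably chosen and $b$ is smooth and supported near $x_0$, then
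\[
V(t)(be^{i\theta/h})=b_te^{i\theta_t/h}+O_{L^2}(h),
\]
where $b_t$ is smooth, supported in $\kappa(\supp b)$, and $|b_t\circ\kappa|^2|\det d\kappa|=|b|^2$.
\end{itemize}

\begin{Proposition}\label{lower}
There is $c>0$ such that, for all $T>0$ and $\zeta\in\Sigma$, some $t\in[T,T+2]$ satisfies
\[
|U(t)|_p\ge c\,w_T(\zeta)J_T(\zeta)^{\delta_p}\qquad\text{for all }p\in[1,\infty].
\]
\end{Proposition}
\begin{proof}
Again let $p\le2$. The constants $c$, $C$, $C_1$ in this proof do not depend on $T$ or $\zeta$.

\emph{Choice of the phase.} By the polar decomposition of symplectic matrices, there is a Lagrangian subspace $\ell\subset\cH_\zeta$ whose volume is multiplied by exactly $J_T(\zeta)$ under $d\Phi_T$. For any Lagrangian subspace $\ell'$ of a fiber of $\cH$, the times $s$ at which $d\Phi_s\ell'$ meets the vertical subspace $\{Y(0)=0\}$ nontrivially are isolated \cite[Chapter 2]{Pat}. The bundle of Lagrangian subspaces is compact. So there are $s_1,s_2\in[0,1]$ such that both $\ell_1=d\Phi_{-s_1}\ell$ and $\ell_2=d\Phi_{T+s_2}\ell$ make an angle at least $c$ with the vertical. Put $t=T+s_1+s_2$ and $(x_0,\xi_0)=\Phi_{-s_1}\zeta$.

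The subspace $\ell_1$ is the graph of a symmetric map of bounded norm. Hence it is the tangent space to the unit conormal lift of a hypersurface through $x_0$, normal to $\xi_0$, with bounded second fundamental form at $x_0$. Let $\theta$ be the signed distance to this hypersurface, with $d\theta(x_0)=\xi_0$.

Since $\ell_2$ is uniformly transverse to the vertical, (F3) applies. The Hessians of $\theta$ near $x_0$ and of $\theta_t$ near $\kappa(x_0)$ are bounded by a constant $C_1$. The projections of $\ell_1$ and $\ell_2$ to $M$ distort volumes by bounded factors, and so does the flow over times at most $1$. Therefore
\[
J:=|\det d\kappa(x_0)|\ge cJ_T(\zeta),\qquad w_t(x_0,\xi_0)\ge cw_T(\zeta).
\]

\emph{Test functions.} Choose a bump function $0\le b\le1$ near $x_0$, whose support has volume $v$, with $\|b\|_{L^2}^2\ge v/2$. If the support is small enough, then $w_t(x,d\theta(x))\ge\frac12w_t(x_0,\xi_0)$ on it, and
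\[
\|b_t\|_{L^\infty}\le2J^{-1/2},\qquad|\supp b_t|\le2Jv .
\]
Let $f_h=be^{i\theta/h}$ and $g_h=b_te^{i\theta_t/h}$, with $h=2^{-l}\to0$. By \eqref{reduction}, (F3) and the unitarity of $V(t)$,
\[
\langle U(t)f_h,g_h\rangle=\langle\Op(w_t)f_h,f_h\rangle+o(1)\longrightarrow\int_Mw_t(x,d\theta(x))\,b^2\,dx\ge c\,w_T(\zeta)\,v .
\]
We now apply Lemma~\ref{wkb} to $f_h$ with exponent $p$ and to $g_h$ with exponent $q$. Up to $O(h^\infty)$, both transforms live on levels $k\ge l-k_1$, and the two powers of $h$ cancel. Thus
\[
\limsup_{h\to0}|\langle U(t)f_h,g_h\rangle|\le C|U(t)|_p\,v^{1/p}\,J^{-1/2}(Jv)^{1/q}=C|U(t)|_p\,v\,J^{-\delta_p}.
\]
The two estimates together prove the proposition.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Let $\gamma(p,s)$ be the limit in \eqref{formula}. It exists because $S(t)$ is a locally bounded group, and $e^{\gamma(p,s)}$ is the spectral radius of $S(1)$ on $X^s_p$.

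By \eqref{reduction}, $\Lambda^sS(t)\Lambda^{-s}-\diag(U(t),\overline{U(t)})$ is regularizing, since conjugation by $\Lambda^s$ does not change principal symbols. Passing to the quotient by constants amounts to adding operators of rank one with smooth range. So \eqref{ess} and \eqref{duality} give, with norms on $X^s_p$ and constants independent of $t$,
\[
c\inf_{K\text{ compact}}\|S(t)-K\|\le|U(t)|_p\le C\|S(t)\| .
\]
Proposition~\ref{lower} and the second inequality yield
\begin{equation}\label{geq}
\gamma(p,s)\ge\beta_p .
\end{equation}
Proposition~\ref{upper} and the first inequality show that, for every integer $\tau\ge1$, the essential spectral radius of $S(1)$ is at most
\[
\Big(2e^nC_0\max_\Sigma w_\tau J_\tau^{\delta_p}\Big)^{1/\tau}.
\]
Since $C_0$ does not depend on $\tau$, letting $\tau\to\infty$ shows that this radius is at most $e^{\beta_p}$.

Suppose that $\gamma(p,s)>\beta_p$. Outside the essential spectral disc, the spectrum consists of isolated eigenvalues of finite multiplicity \cite[Chapter IV]{EN}. So $S(1)$ has an eigenvalue of modulus $e^{\gamma(p,s)}$, with a finite-dimensional eigenspace. This space is invariant under all $S(t)$. The restricted group is continuous, because orbits are continuous in the sense of distributions. It therefore has an eigenvector $Z=(z_0,z_1)$, with $S(t)Z=e^{\lambda t}Z$ and $\operatorname{Re}\lambda=\gamma(p,s)$. For some constant $c$,
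\[
z_1=\lambda z_0+c,\qquad\Delta z_0=(\lambda+a)z_1 .
\]
By elliptic regularity $Z$ is smooth. It then belongs to every $X_{\tilde p}^{\tilde s}$, and $\gamma(\tilde p,\tilde s)\ge\gamma(p,s)$. We have shown that, for all choices of the indices,
\[
\gamma(p,s)\le\max\big(\beta_p,\gamma(\tilde p,\tilde s)\big).
\]

Taking $(\tilde p,\tilde s)=(2,0)$ gives $\gamma(p,s)\le\max(\beta_p,\gamma_2)$. Exchanging the two pairs gives $\gamma_2\le\max(\beta_2,\gamma(p,s))$, and this maximum equals $\gamma(p,s)$ because $\gamma(p,s)\ge\beta_p\ge\beta_2$. With \eqref{geq}, this proves \eqref{formula}.

If $\gamma_p<0$, then $\beta_p<0$, which is \eqref{Gp}. Conversely, \eqref{Gp} implies the geometric control condition, so $\gamma_2<0$ by \cite{RT,Leb}. Hence $\gamma_p=\max(\gamma_2,\beta_p)<0$. \qed

\section{Case of a hyperbolic manifold}\label{s:hyp}

Assume now that $M$ has constant curvature $-1$. Then $J_t=e^{(n-1)t}$, so $\beta_p=\beta_2+s_p$. We show that the term $s_p$ is also present in the usual spaces. Let $\bar a$ be the mean value of $a$ on $M$, and let $N_p(t)$ be the norm of
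\[
S(t):B_p^{s_p+1}\times B_p^{s_p}\longrightarrow(B_p^1/\C)\times B_p^0 .
\]

\begin{Proposition}\label{hyp}
Let $1\le p\le\infty$. There is $c>0$ such that
\begin{equation}\label{hyplower}
N_p(t)\ge c\,e^{(s_p-\bar a/2)t}\qquad\text{for }t\ge1 .
\end{equation}
If $a$ is constant, then $N_p(t)$ decays exponentially if and only if $a>2s_p$. For any $a$ with $\bar a<2s_p$, there are $\varepsilon>0$ and initial data in $B_p^{s_p+1}\times B_p^{s_p}$ such that
\[
\limsup_{t\to\infty}e^{-\varepsilon t}\|(z,z_t)(t)\|_{(B_p^1/\C)\times B_p^0}=\infty .
\]
\end{Proposition}
\begin{proof}
The last two claims follow from \eqref{hyplower}, Corollary~\ref{classical} and the uniform boundedness principle.

To prove \eqref{hyplower}, fix $t\ge1$ and a real nonzero $\psi\in C_c^\infty(0,\infty)$, and put $\Pi_h=\psi(h\Lambda)$. By (F2), $\Pi_h$ has norm $O(h^{-s})$ from $L^p$ to $B^s_p$, and $O(h^s)$ from $B^s_p$ to $L^p$. By Proposition~\ref{embed}, a regularizing operator $R$ then satisfies
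\[
\|\Pi_hR\Pi_h\|_{L^p\to L^p}=O(h^{1-s_p}).
\]
Taking data with $u_+=\Pi_hf$ and $u_-=0$, and using \eqref{reduction}, we obtain
\begin{equation}\label{freq}
N_p(t)\ge c\limsup_{h\to0}h^{s_p}\|\Pi_hU(t)\Pi_h\|_{L^p\to L^p}.
\end{equation}
The right-hand side is the same for $p$ and $q$, because $U(t)^*=\overline{U(t)}$. So we assume $p\le2$. By \eqref{reduction} and (F1), we may also replace $U(t)$ by $BV(t)$, where $B\in\Psi^0$ has principal symbol $w_t\circ\Phi_{-t}$.

Fix $x_0\in M$ and a lift $\tilde x_0$ in hyperbolic space. The Hadamard parametrix \cite{Ber} describes $V(t)\delta_{x_0}(y)$. Modulo a smooth function, it is the sum, over the finitely many lifts $\tilde y$ of $y$ whose distance $r$ to $\tilde x_0$ is close to $t$, of
\[
(\sinh r)^{-\frac{n-1}2}\int_0^\infty e^{i\rho(r-t)}m(t,r,\rho)\,d\rho .
\]
Here $m$ is a classical symbol whose leading term at $r=t$ is $c_n\rho^{(n-1)/2}$, with $c_n\ne0$. A pseudodifferential operator multiplies the leading term by its principal symbol, evaluated at $\rho\,dr$. Thus, up to $O(h^\infty)$,
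\[
\Pi_hBV(t)\Pi_h\delta_{x_0}(y)=h^{-\frac{n+1}2}\sum_{\tilde y}\bigg[\frac{w_t(x_0,\omega_{\tilde y})}{(\sinh t)^{\frac{n-1}2}}\,F\Big(\frac{r-t}h\Big)+O\bigg(h\Big(1+\frac{|r-t|}h\Big)^{-2}\bigg)\bigg].
\]
In this formula $\omega_{\tilde y}$ is the direction from $\tilde x_0$ to $\tilde y$, and
\[
F(u)=c_n\int e^{i\rho u}\psi(\rho)^2\rho^{\frac{n-1}2}\,d\rho
\]
is a nonzero Schwartz function independent of $t$.

Two spheres of radius $t$ with different centers meet in a set of zero surface measure. Hence the $p$-th powers of the $L^p$ norms of the terms add up as $h\to0$. In polar coordinates, with $c>0$ independent of $t$ and $x_0$, we get
\[
\|\Pi_hBV(t)\Pi_h\delta_{x_0}\|_{L^p}=(c+o(1))\,h^{\frac1p-\frac{n+1}2}(\sinh t)^{s_p}\,\|w_t(x_0,\cdot)\|_{L^p(S^{n-1})}.
\]
Choose $\psi_1\in C_c^\infty(0,\infty)$ equal to $1$ on $\supp\psi$, and put $f_h=\psi_1(h\Lambda)\delta_{x_0}$. Then $\Pi_hf_h=\Pi_h\delta_{x_0}$ and $\|f_h\|_{L^p}\le Ch^{-n/q}$. Since $\frac1p-\frac{n+1}2+\frac nq=-s_p$, estimate \eqref{freq} gives
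\[
N_p(t)\ge c\,(\sinh t)^{s_p}\max_{x_0}\int w_t(x_0,\omega)\,d\omega .
\]
The maximum is at least the mean of $w_t$ on $\Sigma$. By Jensen's inequality and the invariance of the Liouville measure, this mean is at least $e^{-\bar at/2}$.
\end{proof}

\begin{Remark}
Theorem~\ref{main} gives the exact rate in $X_p^s$ on every manifold. For the estimate \eqref{besov} in the usual spaces, it gives an admissible rate, and Proposition~\ref{hyp} shows that the resulting stability threshold is exact on hyperbolic manifolds with constant damping. We do not determine the best rate in \eqref{besov} for general $M$ and $a$.
\end{Remark}

\appendix
\section{Appendix}

We consider families of functions $u$, each attached to a scale $h\in(0,1]$ and a point $\zeta\in\Sigma$. All bounds are uniform over the family. The \emph{test operators} at $(h,\zeta)$ are the following, where $A$ ranges over a bounded subset of $\Psi^0$:
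\begin{itemize}
\item[(a)] $A$, and $(h\Lambda)^s$ for $s\in\R$;
\item[(b)] $h^{-1/2}A$, if $\sigma(A)(\zeta)=0$;
\item[(c)] $h^{-1}A$, if $\sigma(A)(\zeta)=0$ and $d\sigma(A)$ vanishes on $\cH_\zeta$.
\end{itemize}
We call $u$ a \emph{molecule} at $(h,\zeta)$ if $Z_1\cdots Z_Nu$ is bounded in $L^2$ for every finite product of test operators. By definition, test operators map molecules to molecules.

\begin{Lemma}\label{mol}
\begin{itemize}
\item[(i)] The function $2^{-nk/2}\phi_\nu$ is a molecule at $(2^{-k},\zeta_\nu)$.
\item[(ii)] If $u$ is a molecule at $(h,\zeta)$ and $t$ is bounded, then $V(t)u$ is a molecule at $(h,\Phi_t\zeta)$.
\item[(iii)] If $u$ and $u'$ are molecules at $(h,\zeta)$ and $(h',\zeta')$, with $h\le h'$, then for every $N$,
\[
|\langle u,u'\rangle|\le C_N(h/h')^N\big(1+d(\zeta,\zeta')^2/h'\big)^{-N}.
\]
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Let $h=2^{-k}$. Functions that are $O(h^\infty)$ in $C^\infty$ are molecules. This covers the level $k=0$, the terms $j\ne0$ in the definition of $\phi_\nu$, and the errors made by localizing pseudodifferential operators to the chart. So we may work in $\R^n$ with the function
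\[
u(y)=h^{(n+1)/4}\check m(y-x),
\]
where $m$ is a profile. The factor coming from $T_i^*$ is an operator of type (a).

Functions of this form are bounded in $L^2$. Their class is preserved by the \emph{basic operators}
\[
h^{-1/2}(y_j-x_j),\qquad h^{-1/2}\big(D_j\langle D\rangle^{-1}-\omega_j\big),\qquad h^{-1}\omega\cdot(y-x),\qquad(h\langle D\rangle)^s,
\]
as one checks on the Fourier side.

Expand the principal symbol of a test operator at $(x,\omega)$ by Taylor's formula. In case (c), the linear part is a multiple of $\omega\cdot(y-x)$. An operator in $h^{-1}\Psi^{-1}$ can be written $A'(h\langle D\rangle)^{-1}$ with $A'\in\Psi^0$. Hence every test operator is a finite sum of terms $A'Z$, where $A'$ is bounded in $\Psi^0$ and $Z$ is a product of basic operators.

The commutator of $A'$ with a basic operator of one of the first three kinds is bounded in $h^{-1}\Psi^{-1}$. Also $(h\langle D\rangle)^sA'=A''(h\langle D\rangle)^s$, with $A''$ bounded in $\Psi^0$. By induction, every product of test operators is again a finite sum of terms $A'Z$. Such a sum maps $u$ to a bounded family in $L^2$.

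(ii) We use (F1) and the invariance of $\cH$ under the flow. If $Z$ is a test operator at $(h,\Phi_t\zeta)$, then $V(-t)ZV(t)$ is a test operator at $(h,\zeta)$.

(iii) We have $\langle u,u'\rangle=(h/h')^N\langle(h\Lambda)^{-N}u,(h'\Lambda)^Nu'\rangle$. So it suffices to prove the decay in $d$.

Let $g$ be real and bounded in $C^\infty(\Sigma)$, with $g(\zeta)=0$, and let $A=\Op(g)$. Writing $g(\zeta')=A-(A-g(\zeta'))$, we get
\begin{equation}\label{binom}
|g(\zeta')|^N|\langle u,u'\rangle|\le\sum_{j=0}^N\binom Nj\|A^ju\|_{L^2}\,\|(A^*-g(\zeta'))^{N-j}u'\|_{L^2}.
\end{equation}
Let $\varrho$ be the Riemannian distance from $\zeta$ to $\zeta'$. First choose $g$ with $g(\zeta')\ge c\varrho$. Using test operators of type (b) in \eqref{binom}, we obtain
\[
|\langle u,u'\rangle|\le C_N\big(1+\varrho/\sqrt{h'}\big)^{-N}.
\]
This proves (iii) when $\varrho$ is bounded below.

If $\varrho$ is small, write $\zeta=(x,\omega)$ and $\zeta'=(x',\omega')$ in a chart, and take $g=\omega\cdot(y-x)$ near these points. Then $h^{-1}A$ is of type (c) at $\zeta$. Moreover,
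\[
g-g(\zeta')=\omega'\cdot(y-x')+(\omega-\omega')\cdot(y-x').
\]
Thus $A^*-g(\zeta')=h'Z+\varrho\sqrt{h'}Z'$, where $Z$ and $Z'$ are test operators at $(h',\zeta')$. Now \eqref{binom} gives
\[
\big(|\omega\cdot(x-x')|/h'\big)^N|\langle u,u'\rangle|\le C_N\big(1+\varrho/\sqrt{h'}\big)^N .
\]
We multiply this by the previous bound, taken with exponent $3N$, and conclude with \eqref{ballbox}.
\end{proof}

The point of the next lemma is that $C_0$ does not depend on $\tau$.

\begin{Lemma}\label{cover}
There is $C_0\ge1$ with the following property. For every $\tau>0$ there is $r_\tau>0$ such that, for all $r\le r_\tau$ and $\zeta\in\Sigma$, the $r$-neighborhood of $\Phi_\tau(B(\zeta,r))$ is covered by at most $C_0J_\tau(\zeta)$ balls of radius $r$.
\end{Lemma}
\begin{proof}
For $\mu\in\Sigma$, let
\[
D(\mu)=\{\mu':d(\mu,\mu')<r/2,\ d(\Phi_\tau\mu,\Phi_\tau\mu')<r/2\}.
\]
We claim that $|D(\mu)|\ge c\,r^{2n}/J_\tau(\mu)$ for $r\le r_\tau$, with $c$ independent of $\tau$.

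Cover $\Sigma$ by finitely many local orthonormal frames of $\cH$. For small $v\in\cH_\mu$, let $\Gamma_v:[0,1]\to\Sigma$ be the curve starting at $\mu$ with initial velocity $v$, whose velocity has constant coefficients in such a frame. The map $(v,s)\mapsto\Phi_s(\Gamma_v(1))$ is a diffeomorphism near $0$, with uniformly bounded distortion of volume.

The curve $\Gamma_v$ has length $|v|$. Its image under $\Phi_\tau$ is tangent to $\cH$ and has length at most $|d\Phi_\tau v|+C_\tau|v|^2$. The map $\Phi_s$ commutes with $\Phi_\tau$ and moves points by at most $C|s|^{1/2}$. Therefore, for $r\le r_\tau$, $D(\mu)$ contains the image of
\[
\{(v,s):|v|\le r/8,\ |d\Phi_\tau v|\le r/8,\ |s|\le cr^2\}.
\]
By the singular value decomposition, this set has volume at least $c\,r^{2n}/J_\tau(\mu)$. The claim follows.

Choose a maximal family of points $\mu_i\in B(\zeta,r)$ whose images $\Phi_\tau\mu_i$ are $r$-separated. The sets $D(\mu_i)$ are disjoint and contained in $B(\zeta,2r)$. After decreasing $r_\tau$, we have $J_\tau(\mu_i)\le2J_\tau(\zeta)$. So there are at most $CJ_\tau(\zeta)$ points, by \eqref{ballbox}. By maximality, the balls $B(\Phi_\tau\mu_i,2r)$ cover the $r$-neighborhood of $\Phi_\tau(B(\zeta,r))$. By \eqref{ballbox} again, each of them is covered by a bounded number of balls of radius $r$.
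\end{proof}

\begin{Lemma}\label{wkb}
Let $b\in C^\infty(M)$. Let $\theta$ be real and smooth near $\supp b$, with $|d\theta|=1$ and $|\nabla^2\theta|\le C_1$. Put $f_h=be^{i\theta/h}$ with $h=2^{-l}$, and let $1\le p\le\infty$. There are constants $k_1$ and $C$, depending only on $C_1$ and on the choices of Section~\ref{s:not}, such that the part of $Wf_h$ on the levels $|k-l|>k_1$ is $O(h^\infty)$ in $\cL^p$, and
\[
\limsup_{h\to0}\ h^{-\frac{n-1}2\left(\frac1p-\frac12\right)}\|Wf_h\|_{\cL^p}\le C\|b\|_{L^\infty}|\supp b|^{1/p}.
\]
\end{Lemma}
\begin{proof}
The first claim follows from non-stationary phase, since $|d\theta|\asymp1$ in the charts.

Let $|k-l|\le k_1$, and fix a small $\varepsilon>0$. By the decay of $\check\psi_{k,\omega}$, up to $O(h^\infty)$ we only need to consider points $x$ within distance $\varepsilon$ of $\supp b$. For the same reason, we may cut off the integral defining $Wf_h(\nu)$ to $|y-x|\le\varepsilon$. Substitute $y=x+hv_1\omega+h^{1/2}v'$ with $v'\perp\omega$. Then $\check\psi_{k,\omega}(x-y)\,dy$ becomes $c_k$ times a function bounded in the Schwartz space, times $dv$. The phase is
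\[
\theta(y)/h=\theta(x)/h+h^{-1/2}\,\nabla'\theta(x)\cdot v'+R(v),
\]
where $\nabla'\theta$ is the component of $\nabla\theta$ orthogonal to $\omega$.

The $v'$-derivatives of $R$ of orders $1$ and $2$ are bounded by $C(1+|v|)$, with $C$ depending only on $C_1$ and the charts. Its higher $v'$-derivatives, and all $v'$-derivatives of the amplitude, are $O(h^{1/2})$. Integrating by parts $n$ times in $v'$, we get
\[
|Wf_h(\nu)|\le\big(C\|b\|_{L^\infty}+o(1)\big)\,h^{-\frac{n-1}4}\big(1+h^{-1/2}|\nabla'\theta(x)|\big)^{-n}.
\]
The $L^p(d\omega)$ norm of the last factor is at most $Ch^{(n-1)/(2p)}$. We take the $L^p$ norm in $x$, sum over the boundedly many pairs $(k,i)$, and let $h\to0$ and then $\varepsilon\to0$.
\end{proof}

\end{document}
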